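\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\Bu}{B^{\mathrm{u}}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Measures on differentiable stacks beyond the proper case}
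\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crainic and Mestre showed that the measures on a proper differentiable stack are the Radon measures on its underlying space. We find the exact range of validity of this correspondence, assuming neither properness nor any separation property. Averaging along the orbits yields it if and only if the isotropy groups are unimodular and the orbital measures satisfy a non-divergence condition. A similar criterion decides whether any support-preserving correspondence exists. When the space is Hausdorff, the measures on the stack are always the Radon measures on a closed subspace, which for symplectic groupoids is the whole space. We also extend the isomorphism between smooth test functions, characterize the regular stacks for which it holds, and show that in the non-regular case it can depend on a Diophantine condition.
\end{abstract}

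\maketitle

\noindent\textit{Mathematics Subject Classification} (2020). 58H05; 22A22; 28C10.\newline
\textit{Keywords:} Lie groupoids, differentiable stacks, transverse measures, orbital integrals.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper compares the measures on a differentiable stack with the measures on its underlying topological space. The stack is presented by a Lie groupoid $\G\tto M$, and the space is the set of orbits $B=M/\G$ with the quotient topology. Following Haefliger's work on foliations \cite{Hae}, Crainic and Mestre \cite{CM} attached to $\G$ a space of test functions $C_c^\infty(M//\G)$, and called its positive functionals transverse measures. For \emph{proper} $\G$ they proved that averaging along the orbits is an isomorphism
\begin{equation}\label{eq-iso}
\Av: C_c^\infty(M//\G)\stackrel{\sim}{\longrightarrow} C_c^\infty(B),
\end{equation}
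and hence gives a bijection
\begin{equation}\label{eq-corr}
\{\text{transverse measures for }\G\}\stackrel{1-1}{\longleftrightarrow}\{\text{Radon measures on }B\};
\end{equation}
see \cite[Theorems 1.2 and 5.3]{CM}. We determine all the Lie groupoids for which (\ref{eq-corr}) holds, and all the regular ones for which (\ref{eq-iso}) holds.

In general $B$ is not Hausdorff, and by a Radon measure on $B$ we mean a locally finite Borel measure. An orbit $\cO_b$ with unimodular isotropy has an invariant measure $m_b$, unique up to a factor, which we call its orbital measure. It need not be finite on the compact subsets of $M$. The following condition asks for this finiteness in a uniform way.

\begin{definition}\label{def-nd}
A family of Borel measures on $M$ is \textbf{non-divergent} if for every compact $K\subset M$ there is a compact $K'\subset M$ with the following property: for every compact $L\subset M$ there is a constant $C$ such that
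\[ m(L)\le C\,m(K')<\infty\qquad\text{for all members $m$ of the family with } m(K)>0.\]
\end{definition}

\begin{theorem}\label{intro-1}
Let $\G$ be any Lie groupoid. Averaging along the orbits, suitably normalized, induces the correspondence \eqref{eq-corr} if and only if all the isotropy groups are unimodular and the orbital measures are non-divergent. In this case corresponding measures $\mu$ and $\nu$ satisfy the Weyl formula
\begin{equation}\label{eq-weyl}
\int_M f\,d\mu=\int_B\Big(\int_{\cO_b}f\,dm_b\Big)\,d\nu(b).
\end{equation}
\end{theorem}

This is Theorem \ref{thm-orbital}. For groupoids with closed orbits and compact orbit space, unimodularity is the only condition. The theorem also applies to the adjoint action of any connected semisimple Lie group with finite centre.

A correspondence (\ref{eq-corr}) could exist without coming from orbital integrals. To cover this possibility we use the quasi-orbits of $\G$, i.e., the classes of points of $M$ with the same orbit closure.

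\begin{theorem}\label{intro-2}
Let $\G$ be any Lie groupoid. The two cones in \eqref{eq-corr} admit an isomorphism preserving supports if and only if each quasi-orbit carries a non-zero transverse measure, unique up to a factor, and these measures are non-divergent.
\end{theorem}

Theorem \ref{thm-general} is a more precise version, which also treats the case where only part of $B$ carries measures. For unipotent flows, the two conditions follow from Ratner's equidistribution theorem and the non-divergence theorem of Dani and Margulis; this is the reason for our terminology.

Decompositions such as (\ref{eq-weyl}) have a long history for group actions: see \cite{Bou} for proper actions, \cite{Kal,GL} for actions that are proper in a measurable sense, and \cite{Fuhr,AP} for quasi-invariant measures. Our Propositions \ref{prop-dec} and \ref{prop-T0} use the standard methods of that subject and of the Mackey--Glimm dichotomy \cite{Gli,Eff,Ram}. What is new here, to our knowledge, is the necessary and sufficient condition for the measures $\nu$ that occur to be exactly the Radon measures of $B$.

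When $B$ is Hausdorff there is a complete answer with no condition on $\G$.

\begin{theorem}\label{intro-3}
If $B$ is Hausdorff, the orbits with unimodular isotropy form a closed subset $\Bu\subset B$, the orbital measures can be chosen to vary continuously on $\Bu$, and averaging induces a homeomorphism
\[ \{\text{transverse measures for }\G\}\stackrel{1-1}{\longleftrightarrow}\{\text{Radon measures on }\Bu\}.\]
If, in addition, $\G$ is a symplectic groupoid, then $\Bu=B$.
\end{theorem}

See Theorem \ref{thm-haus} and Corollary \ref{cor-sympl}. The closest earlier result that we know outside the proper case is due to Buneci \cite{Bun}. She obtains continuous families of quasi-invariant measures on the orbits when $B$ is Hausdorff and $(t,s):\G\to M\times M$ is open onto its image. The second assumption already fails for the rotations of the plane. The Weyl formulas of \cite{PMCT} for symplectic groupoids require properness.

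The isomorphism (\ref{eq-iso}) is more rigid than (\ref{eq-corr}). We call $\G$ \emph{effectively proper} if $B$ is Hausdorff and, on slices, the orbits are those of a compact group whose action lifts locally to $\G$ (Definition \ref{def-ep}). Proper groupoids have this property, but it allows non-compact isotropy.

\begin{theorem}\label{intro-4}
Averaging induces the isomorphism \eqref{eq-iso} for every effectively proper groupoid with unimodular isotropy groups. Among regular Lie groupoids, it does so for no others.
\end{theorem}

This combines Theorems \ref{thm-suff} and \ref{thm-nec}. For \'etale groupoids it gives a converse to the known description of test functions on orbifolds \cite[4.11]{CMo}. We do not characterize the non-regular groupoids satisfying (\ref{eq-iso}). Proposition \ref{prop-dioph} shows that the criterion above is false for them, and that the answer is not determined by the orbits and the isotropy groups: it exhibits actions of $\R^2$, depending on a real parameter and all with the same orbits, for which (\ref{eq-iso}) holds exactly when the parameter is Diophantine.\\

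\noindent\textbf{Notation and conventions:}
Manifolds and Lie groupoids are Hausdorff and second countable, and the Lie algebroid $A$ of $\G$ has constant rank. The quotient map $\pi:M\to B$ is open, and $\cO_b=\pi^{-1}(b)$. Compact subsets of $B$ need not be Hausdorff. The Borel sets of $B$ are generated by its open sets. Thus a Borel measure $\nu$ on $B$ is Radon if and only if $\nu(\pi(V))<\infty$ for all relatively compact open $V\subset M$. A measure is \emph{carried} by a set if the complement of that set is null, and $\pi_!$ denotes push-forward. A function on $B$ is smooth if its pull-back to $M$ is; we use the same letter for both.

\section{Transverse measures and orbits}

\subsection{Transverse measures}\label{sub-tm}
Let $\cD_A$ be the density bundle of $A$. Translations identify $\Ker ds$ with $t^*A$ and $\Ker dt$ with $s^*A$, so fibre integration defines
\[ s_!,\,t_!: C_c^\infty(\G,t^*\cD_A\otimes s^*\cD_A)\to C_c^\infty(M,\cD_A).\]

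\begin{definition}[{\cite[Definition 3.3]{CM}}]
The space $C_c^\infty(M//\G)$ is the cokernel of $s_!-t_!$. A \textbf{transverse measure} is a positive linear functional on $C_c^\infty(M,\cD_A)$ that vanishes on $\im(s_!-t_!)$.
\end{definition}

A Morita equivalence identifies the orbit spaces, the spaces $C_c^\infty(M//\G)$ and the transverse measures of the two groupoids \cite[Theorem 3.8]{CM}. The two classes that are matched come from integrating the same compactly supported density on the bibundle along the fibres of its two projections. Hence classes supported over an open subset of $B$ go to classes supported over the same subset.

Fix a strictly positive section $\rho$ of $\cD_A$ and use it to trivialize $\cD_A$. It induces right-invariant measures $\lambda^x$ on the $s$-fibres, and
\[ s_!u(x)=\int_{s^{-1}(x)}u(g)\,d\lambda^x(g),\qquad t_!u(x)=\int_{s^{-1}(x)}u(g^{-1})\,d\lambda^x(g).\]
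A transverse measure is now a Radon measure $\mu$ on $M$ with
\begin{equation}\label{eq-inv}
\mu(s_!u)=\mu(t_!u).
\end{equation}
Both sides are Radon measures on $\G$, so (\ref{eq-inv}) holds for all Borel functions $u\ge0$. A change of $\rho$ multiplies all the measures $\mu$ by the same positive smooth function, which affects none of our conditions.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item[1.] The restriction of a transverse measure to a saturated Borel set is transverse.
\item[2.] Let $v\ge0$ be continuous on $M$ and let $K$ be a compact subset of the saturation of $\{v>0\}$. There is a constant $C$ such that $\mu(K)\le C\mu(v)$ for all transverse measures $\mu$.
\item[3.] The support of a transverse measure is saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, multiply $u$ in (\ref{eq-inv}) by the indicator function of $s^{-1}(Y)=t^{-1}(Y)$, where $Y$ is the given set. For part 2, note that $s$ maps the open set $t^{-1}\{v>0\}$ onto a set containing $K$. So there is a smooth $u\ge0$, compactly supported in $t^{-1}\{v>0\}$, with $s_!u\ge1$ on $K$. Since $t_!u$ has compact support in $\{v>0\}$, it is bounded by some $Cv$, and $\mu(K)\le\mu(s_!u)=\mu(t_!u)\le C\mu(v)$. By part 2, the saturation of a null open set is null, which gives part 3.
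\end{proof}

\subsection{Orbital measures and averaging}
Each orbit $\cO$ is an immersed submanifold, and the restriction $\G_\cO$ is a Lie groupoid, Morita equivalent to the isotropy group $\G_x$ at any $x\in\cO$. For a Lie group, (\ref{eq-inv}) has a non-zero solution exactly when the right Haar measure is invariant under inversion. Hence $\G_\cO$ has a non-zero transverse measure if and only if $\G_x$ is unimodular, and it is then unique up to a factor. Viewed as a Borel measure on $M$, it is called an \textbf{orbital measure}.

\begin{lemma}\label{lem-orbit}
The non-zero transverse measures for $\G$ carried by an orbit are those of its orbital measures that are finite on compact subsets of $M$. This finiteness is automatic if the orbit is closed.
\end{lemma}

\begin{proof}
The manifolds $\cO$ and $\G_\cO$ are $\sigma$-compact, so their Borel sets are those induced from $M$ and $\G$. The groupoids $\G_\cO$ and $\G$ have the same $s$-fibres over $\cO$. The first claim therefore follows from the Borel form of (\ref{eq-inv}).

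If $\cO$ is closed then, by Baire's theorem, some compact subset of the manifold $\cO$ has an interior point for the topology induced from $M$. The two topologies of $\cO$ agree near that point and, by means of local bisections, near every point. So $\cO$ is a closed embedded submanifold, and it meets compact sets in compact subsets of $\cO$.
\end{proof}

\begin{definition}
An \textbf{averaging} for $\G$ is a choice of an orbital measure $m_b$ for every $b\in B$, each one Radon on $M$, such that
\[ \Av(f)(b):=m_b(f)\]
is a Borel function on $B$ for all $f\in C_c(M)$. It \textbf{induces the correspondence} (\ref{eq-corr}) if $\nu\mapsto\int_B m_b\,d\nu(b)$ is a bijection from the Radon measures on $B$ onto the transverse measures.
\end{definition}

The map $\Av$ descends to $C_c^\infty(M//\G)$. For proper $\G$, the averaging of \cite{CM} is the choice in which $m_{\pi(x)}$ is the push-forward of $\lambda^x$ by $t$. In general there is no canonical choice: for the group $\R$, automorphisms rescale the transverse measures.

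\subsection{Quasi-orbits}
Fix a countable basis $\{U_n\}$ of the topology of $B$, and put
\[ \chi:B\to\Omega:=\{0,1\}^{\mathbb N},\qquad \chi(b)=(1_{U_n}(b))_n.\]
The Borel sets of $B$ are the preimages under $\chi$ of those of $\Omega$. The \textbf{quasi-orbit} $Q_b$ is the fibre of $\chi\circ\pi$ containing $\cO_b$. Since $\pi$ is open, $\overline{\cO_b}=\pi^{-1}(\overline{\{b\}})$, so $Q_b$ consists of the points whose orbit closure is $\overline{\cO_b}$. Equivalently,
\begin{equation}\label{eq-Q}
Q_b=\overline{\cO_b}\cap\bigcap_{n\,:\,b\in U_n}\pi^{-1}(U_n).
\end{equation}
The quasi-orbits are the orbits exactly when $B$ is a $T_0$-space.

\begin{lemma}\label{lem-quasi}
\begin{enumerate}
\item[1.] A non-zero transverse measure $\mu$ is carried by $Q_b$ if and only if every non-zero transverse measure $\mu'\le\mu$ has support $\overline{\cO_b}$.
\item[2.] A non-zero Radon measure $\nu$ on $B$ is a multiple of the Dirac measure $\delta_b$ if and only if every non-zero measure $\nu'\le\nu$ has support $\overline{\{b\}}$.
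\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu'\ne0$ is carried by $Q_b$, its support is closed, saturated, contained in $\overline{\cO_b}$ and meets $Q_b$. It therefore equals $\overline{\cO_b}$. Conversely, assume the condition on supports and let $b\in U_n$. The restriction of $\mu$ to the complement of $\pi^{-1}(U_n)$ is transverse and its support misses $\cO_b$, so it vanishes. Now use (\ref{eq-Q}). Part 2 is proved in the same way, since $\pi(Q_b)$ is an atom of the Borel $\sigma$-algebra of $B$.
\end{proof}

In particular, if $m\neq0$ is transverse and carried by $Q_b$, and $V\subset M$ is open, then
\begin{equation}\label{eq-pos}
m(V)>0\iff b\in\pi(V).
\end{equation}

\begin{lemma}\label{lem-nd}
Suppose that every point of $B$ has a closed compact neighbourhood, as happens when $B$ is Hausdorff or compact. Then the transverse measures carried by single quasi-orbits form a non-divergent family.
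\end{lemma}

\begin{proof}
Given a compact $K\subset M$, choose a closed compact $Z\supset\pi(K)$, and a function $v\in C_c(M)$ with $0\le v\le1$ and $Z\subset\pi\{v>0\}$. Put $K'=\supp v$. A member $m$ of the family with $m(K)>0$ is supported in $\pi^{-1}(Z)$. Lemma \ref{lem-basic}, applied to the compact set $L\cap\pi^{-1}(Z)$, gives $m(L)\le Cm(v)\le Cm(K')$ with $C$ independent of $m$.
\end{proof}

\section{Transverse measures versus measures on $B$: the general case}

In this section $\G$ is arbitrary. Fix an exhaustion of $M$ by compact sets $K_j\subset\mathrm{int}\,K_{j+1}$, and functions $f_j\in C_c^\infty(M)$ with $0\le f_j\le1$ and $f_j=1$ on $K_j$.

The Radon measures on $M$ form a Polish space for the vague topology, in which the transverse measures are closed. Let $\cM$ be the Borel set of non-zero transverse measures $\mu$ for which the first non-zero number in the sequence $(\mu(f_j))_j$ is $1$. It meets each ray once.

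We use three facts on Polish spaces \cite[14.12, 15.2, 17.25]{Kec}. A map with Borel graph is Borel. An injective Borel map has Borel image and Borel inverse. If $Y\subset M\times M$ is Borel, then $(x,\mu)\mapsto\mu\{y:(x,y)\in Y\}$ is Borel.

\subsection{Decomposition along the quasi-orbits}

\begin{proposition}\label{prop-dec}
Assume that each quasi-orbit carries at most one ray of transverse measures, and let $S$ be the set of $b\in B$ for which $Q_b$ carries one. Then $S$ is Borel, and there is a Borel family $\{m_b\}_{b\in S}$ of generators of these rays. For any such family, the transverse measures are exactly the measures
\begin{equation}\label{eq-dec}
\mu=\int_S m_b\,d\nu(b),\qquad \nu\text{ a Borel measure on }S,
\end{equation}
that are finite on compact sets. If a Borel function $c\ge0$ satisfies $m_b(c)=1$ for all $b\in S$, then $\nu=\pi_!(c\mu)$.
\end{proposition}

\begin{proof}
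Let $\cE\subset\cM$ be the Borel set of those $\mu$ such that, for each $n$, either $\pi^{-1}(U_n)$ or its complement is null. Define a Borel map $e:\cE\to\Omega$ by letting $e(\mu)_n=1$ when $\mu(\pi^{-1}(U_n))>0$. Each $\mu\in\cE$ is carried by the fibre of $p:=\chi\circ\pi$ over $e(\mu)$, and every element of $\cM$ carried by a quasi-orbit lies in $\cE$. By assumption $e$ is injective. Therefore $e(\cE)$ and $S=\chi^{-1}(e(\cE))$ are Borel, and $m_b=e^{-1}(\chi(b))$ is a Borel family. Any other Borel family differs from it by a positive Borel function, which can be absorbed in $\nu$.

Let $\mu$ be transverse. Choose a continuous $w>0$ with $\mu(w)<\infty$, and put $\theta=p_!(w\mu)$. Disintegrating the finite measure $w\mu$ along $p$ and dividing by $w$, we get
\[ \mu=\int_\Omega\mu_z\,d\theta(z),\]
where almost every $\mu_z$ is a Radon measure carried by $p^{-1}(z)$, with $\mu_z(w)=1$. For every Borel set $Y\subset\Omega$, the restriction of $\mu$ to $p^{-1}(Y)$ is transverse. Thus
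\[ \int_Y\mu_z(s_!u-t_!u)\,d\theta(z)=0\qquad(u\in C_c^\infty(\G)).\]
Let $u$ run through a countable set that determines the Radon measures on $\G$. We see that almost every $\mu_z$ is transverse. For such $z$ we have $z\in e(\cE)$, and $\mu_z$ is the multiple of $e^{-1}(z)$ with $\mu_z(w)=1$. Since $\chi$ identifies the Borel subsets of $S$ with those of $e(\cE)$, we obtain (\ref{eq-dec}).

Conversely, a measure (\ref{eq-dec}) satisfies (\ref{eq-inv}). The last claim holds because $m_b$ is carried by $Q_b$.
\end{proof}

\subsection{The criterion}
An isomorphism of cones is an additive, positively homogeneous bijection. Theorem \ref{intro-2} is the case $S=B$ of the following result.

\begin{theorem}\label{thm-general}
For a Lie groupoid $\G$ and a Borel set $S\subset B$, the following are equivalent:
\begin{enumerate}
\item[1.] There is an isomorphism $\Phi$ from the cone of Radon measures on $B$ carried by $S$ onto the cone of transverse measures, with $\supp\Phi(\nu)=\pi^{-1}(\supp\nu)$ for all $\nu$.
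\item[2.] For some smooth function $c>0$ on $M$, the map $\mu\mapsto\pi_!(c\mu)$ is a bijection from the transverse measures onto the Radon measures on $B$ carried by $S$.
\item[3.] The quasi-orbit $Q_b$ carries exactly one ray of transverse measures if $b\in S$, and none otherwise, and these measures are non-divergent.
\end{enumerate}
In this case $c$ can be chosen so that the inverse of the map in 2 is given by \eqref{eq-dec}, with the normalization $m_b(c)=1$.
\end{theorem}

\begin{proof}
\emph{2 implies 1.} For $U\subset B$ open, $\pi_!(c\mu)(U)=0$ if and only if $\mu(\pi^{-1}(U))=0$. As $\supp\mu$ is saturated, the inverse of the map in 2 has the required property.

\emph{1 implies 3.} In both cones, $\alpha\le\beta$ holds if and only if $\beta$ is the sum of $\alpha$ and another element of the cone. So $\Phi$ and $\Phi^{-1}$ preserve the order. By Lemma \ref{lem-quasi}, $\Phi$ matches the multiples of $\delta_b$ that are carried by $S$ with the transverse measures carried by $Q_b$. This proves the first part of 3. Put $m_b=\Phi(\delta_b)$ for $b\in S$. Non-divergence follows from two claims:
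\begin{enumerate}
\item[(a)] for every compact $L$, the numbers $m_b(L)$ are bounded;
\item[(b)] for every compact $K$ there is a compact $K'$ such that the numbers $m_b(K')$, for $m_b(K)>0$, are bounded away from zero.
\end{enumerate}

If (a) fails, choose $b_n\in S$ with $m_{b_n}(L)\ge4^n$. The measure $\nu=\sum_n2^{-n}\delta_{b_n}$ is finite, and $\Phi(\nu)\ge2^{-n}m_{b_n}$ for all $n$. Then $\Phi(\nu)(L)=\infty$, a contradiction.

If (b) fails, choose $b_n\in S$ with $m_{b_n}(K)>0$ and $m_{b_n}(K_n)\le2^{-n}$. Then $\mu=\sum_nm_{b_n}$ is finite on compact sets, so it is a transverse measure, and $\Phi^{-1}(\mu)\ge\delta_{b_1}+\dots+\delta_{b_N}$ for all $N$. Let $V\supset K$ be open and relatively compact. By (\ref{eq-pos}) all the $b_n$ lie in $\pi(V)$. So $\Phi^{-1}(\mu)(\pi(V))=\infty$, again a contradiction.

\emph{3 implies 2.} Take a Borel family $\{m_b\}_{b\in S}$ as in Proposition \ref{prop-dec}. Non-divergence provides compact sets $K_i'$ and constants $C_{ij}$ with
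\[ m_b(f_j)\le C_{ij}\,m_b(K_i')\qquad\text{whenever } m_b(K_i)>0.\]
Choose $\epsilon_j>0$ so small that $c=\sum_j\epsilon_jf_j$ is smooth and $\epsilon_jC_{ij}\le2^{-j}$ for all $i\le j$. Then $c>0$, the sums $C_i=\sum_j\epsilon_jC_{ij}$ are finite, and $m_b(c)\le C_i\,m_b(K_i')$ whenever $m_b(K_i)>0$. In particular $m_b(c)$ is finite, and we normalize so that $m_b(c)=1$. With $V_i=\mathrm{int}\,K_i$, this and (\ref{eq-pos}) give
\[ m_b(V_i)\le\epsilon_i^{-1}\,1_{\pi(V_i)}(b),\qquad 1_{\pi(V_i)}(b)\le C_i\,m_b(K_i')\qquad(b\in S).\]
Integrating against $\nu$, we see that the measure $\mu$ in (\ref{eq-dec}) is finite on compact sets if and only if $\nu$ is Radon on $B$. Proposition \ref{prop-dec} now gives 2 and the last statement.
\end{proof}

\subsection{Averaging along the orbits}
When all the orbital integrals converge, the uniqueness in condition 3 is automatic.

\begin{proposition}\label{prop-T0}
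If every orbit carries a non-zero transverse measure, then $B$ is a $T_0$-space.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-orbit}, the orbit through $x$ carries a unique $\mu_x\in\cM$. The orbit relation $(t,s)(\G)\subset M\times M$ is $\sigma$-compact, so the graph
\[ \{(x,\mu)\in M\times\cM:\ \mu(M\setminus\cO_{\pi(x)})=0\}\]
is Borel. Thus $x\mapsto\mu_x$ is a Borel map, and its fibres are the orbits.

Let $Z$ be the closure of an orbit $\cO$, and let $Y\subset Z$ be a saturated Borel set that is not meagre in $Z$. Then $Y$ is comeagre in a non-empty open subset $W$ of $Z$. Local bisections induce homeomorphisms between open subsets of $Z$ preserving $Y$, so $Y$ is comeagre in the saturation of $W$. That saturation is open in $Z$ and contains $\cO$, so it is dense. Hence every saturated Borel subset of $Z$ is meagre or comeagre.

Apply this to the preimages under $x\mapsto\mu_x$ of countably many Borel sets separating the points of $\cM$. We find that one orbit is comeagre in $Z$. Being $\sigma$-compact, it has non-empty interior in $Z$, and every orbit dense in $Z$ meets this interior. So $Z$ contains only one dense orbit.
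\end{proof}

\begin{theorem}\label{thm-orbital}
For a Lie groupoid $\G$, the following are equivalent:
\begin{enumerate}
\item[1.] Some averaging induces the correspondence \eqref{eq-corr}.
\item[2.] All the isotropy groups are unimodular and the orbital measures are non-divergent.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. Every orbit has an orbital measure, so the isotropy groups are unimodular. By (\ref{eq-pos}), an open set $V\subset M$ is null for $\int m_b\,d\nu$ if and only if $\nu(\pi(V))=0$. So the correspondence preserves supports, and Theorem \ref{thm-general} gives non-divergence.

Assume 2. Each orbital measure is positive on some compact set, so non-divergence makes it finite on all compact sets. By Lemma \ref{lem-orbit} and Proposition \ref{prop-T0}, the quasi-orbits are the orbits, and each carries exactly one ray. Theorem \ref{thm-general} with $S=B$ gives 1.
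\end{proof}

Together with Lemmas \ref{lem-orbit} and \ref{lem-nd}, this yields:

\begin{corollary}\label{cor-closed}
If the orbits are closed and $B$ is compact, then some averaging induces \eqref{eq-corr} if and only if all the isotropy groups are unimodular.
\end{corollary}

\subsection{Some examples}
For an action of a unimodular Lie group, with $\rho$ given by a Haar density of the group, the transverse measures are the invariant Radon measures.

\begin{example}[non-divergence cannot be omitted]
Let $M=\{0,1,2,\dots\}\times\R$. For each $j\ge0$ and $n\ge1$, choose $n^j$ disjoint open intervals in $\{j\}\times(\frac1{n+1},\frac1n)$. Identify all the intervals with the same $n$ by increasing affine maps. The resulting equivalence relation is an \'etale groupoid with closed orbits and trivial isotropy, whose orbital measures are counting measures.

Take $K=\{0\}\times[0,1]$. Any compact $K'$ lies in the lines with $j\le J$, for some $J$. An orbit of index $n$ meets $K$, has at most $(J+1)n^J$ points in $K'$, and has $n^{J+1}$ points in $\{J+1\}\times[0,1]$. So non-divergence fails, and there is no support-preserving correspondence (\ref{eq-corr}).
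\end{example}

\begin{example}[adjoint actions]
Let a connected semisimple Lie group $G$ with finite centre act on its Lie algebra $\mathfrak g$. By the theorem of Deligne and Ranga Rao \cite{Rao}, every orbit carries a non-zero invariant Radon measure on $\mathfrak g$.

Let $Z_R$ be the closed saturated set of those $X$ for which the eigenvalues of $\mathrm{ad}\,X$ have modulus at most $R$. The closure of every orbit in $Z_R$ contains a semisimple element. It therefore meets the compact set $Z_R\cap(\mathfrak h_1\cup\dots\cup\mathfrak h_k)$, where the $\mathfrak h_i$ represent the conjugacy classes of Cartan subalgebras. It follows that $\pi(Z_R)$ is compact, so Lemma \ref{lem-nd} applies. Thus (\ref{eq-corr}) holds, although $\mathfrak g/G$ is not even a $T_1$-space when $G$ is non-compact.
\end{example}

\begin{example}[unipotent flows]
Consider a unipotent flow on $G/\Lambda$, where $\Lambda$ is a lattice in a connected Lie group $G$. By Ratner's theorem \cite{Rat}, each orbit is equidistributed for the homogeneous probability measure on its closure, and this measure is ergodic. It is therefore carried by the quasi-orbit $Q$ of the orbit; call it $m_Q$.

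If $\mu$ is an invariant Radon measure carried by $Q$, Fatou's lemma applied to time averages gives $\mu(f)\ge\mu(Q)\,m_Q(f)$ for non-negative $f\in C_c(G/\Lambda)$. So $\mu$ is finite, and $\mu=\mu(Q)\,m_Q$ by dominated convergence. By \cite[Theorem 6.1]{DM}, for each compact $K$ there is a compact $K'$ in which every trajectory starting in $K$ spends at least half of each time interval $[0,T]$. Hence $m_Q(K')\ge1/2$ whenever $Q$ meets $K$. Theorem \ref{intro-2} gives (\ref{eq-corr}), here for an orbit space that is usually not $T_0$.
\end{example}

\section{Intermezzo: the case of Hausdorff orbit spaces}

\subsection{The unimodular locus}
Suppose that $B$ is Hausdorff, hence locally compact and paracompact. Let $\Bu\subset B$ be the set of orbits with unimodular isotropy.

A \textbf{cut-off function} is a smooth $c\ge0$ on $M$ that vanishes identically on no orbit, and such that $\pi$ is proper on $\supp c$. To construct one, cover $B$ by compact sets $Z_i$ with open neighbourhoods $W_i$ forming a locally finite family. Choose $c_i\ge0$ in $C_c^\infty(\pi^{-1}(W_i))$ with $Z_i\subset\pi\{c_i>0\}$, and put $c=\sum_ic_i$.

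For $b\in\Bu$ the orbital measures are Radon, and we normalize them by $m_b(c)=1$. For proper $\G$, and $c$ a cut-off function for $\rho$ in the sense of \cite{CM}, this gives back the averaging used there.

\begin{theorem}\label{thm-haus}
If $B$ is Hausdorff, then:
\begin{enumerate}
\item[1.] $\Bu$ is closed, and $b\mapsto m_b$ is vaguely continuous on $\Bu$.
\item[2.] The map $\mu\mapsto\nu=\pi_!(c\mu)$ is a homeomorphism, for the vague topologies, from the transverse measures onto the Radon measures on $\Bu$. Its inverse is given by \eqref{eq-weyl}.
\item[3.] Averaging induces an isomorphism
\[ C_c(M)\big/\,\overline{\im(s_!-t_!)}\stackrel{\sim}{\longrightarrow}C_c(\Bu),\]
where the closure is taken in the inductive limit topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b_n\in\Bu$ converge to $b\in B$. By Lemma \ref{lem-basic} with $v=c$, the sequence $m_{b_n}(K)$ is bounded for every compact $K$. So the sequence $(m_{b_n})$ is relatively compact. Let $\mu$ be any of its limit points; it is a transverse measure.

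Choose $h\in C_c(B)$ equal to $1$ at $b$ and at all the $b_n$. Then $hc\in C_c(M)$ and $m_{b_n}(hc)=1$, so $\mu(hc)=1$. If $f\in C_c(M)$ is supported away from $\cO_b$, then $\pi(\supp f)$ is compact, hence closed, and does not contain $b$. So $m_{b_n}(f)=0$ for large $n$. Therefore $\mu$ is carried by $\cO_b$, and $\mu(c)=1$. By Lemma \ref{lem-orbit}, $b\in\Bu$ and $\mu=m_b$. This proves part 1.

Consequently $\Av$ maps $C_c(M)$ to $C_c(\Bu)$. It is onto, because $\Av(hc)=h|_{\Bu}$ for $h\in C_c(B)$. By Proposition \ref{prop-dec}, every transverse measure has the form (\ref{eq-dec}) with $S=\Bu$ and $\nu=\pi_!(c\mu)$. The formulas
\[ \nu(h)=\mu(hc),\qquad\mu(f)=\nu(\Av f)\]
show that $\mu$ is Radon if and only if $\nu$ is, and that each depends continuously on the other. This proves part 2.

The kernel of $\Av$ is closed and contains $\im(s_!-t_!)$. For part 3, by the Hahn--Banach theorem, it remains to show that a real Radon measure $\xi$ satisfying (\ref{eq-inv}) vanishes on this kernel. Let $\xi=\xi_+-\xi_-$ be its Jordan decomposition. The measures $\xi_\pm\circ s_!$ on $\G$ are mutually singular, and so are the measures $\xi_\pm\circ t_!$. By the uniqueness of the Jordan decomposition of $\xi\circ s_!=\xi\circ t_!$, both $\xi_\pm$ are transverse. By part 2 they factor through $\Av$.
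\end{proof}

\begin{corollary}\label{cor-cont}
A Lie groupoid has an averaging with $\Av(f)$ continuous for all $f\in C_c^\infty(M)$ if and only if $B$ is Hausdorff and all the isotropy groups are unimodular.
\end{corollary}

\begin{proof}
Different orbits have different orbital measures, so the functions $\Av(f)$ separate the points of $B$. This gives the necessity. The sufficiency is part of the theorem.
\end{proof}

\subsection{Symplectic groupoids}
Suppose that the orbit through $x$ is closed, hence embedded. A \textbf{slice} at $x$ is an embedded submanifold $T$ of complementary dimension that meets this orbit only at $x$ and is transverse to all the orbits it meets. Slices exist, $\pi(T)$ is open, and the restriction $\G_T$ is a Lie groupoid, Morita equivalent to the restriction of $\G$ to $\pi^{-1}(\pi(T))$.

\begin{corollary}\label{cor-sympl}
A symplectic groupoid with closed orbits has unimodular isotropy groups. If, moreover, $B$ is Hausdorff or compact, then averaging induces the correspondence \eqref{eq-corr}.
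\end{corollary}

\begin{proof}
Let $g\in\G_x$. A local bisection of $\G_T$ through $g$ induces a local diffeomorphism $\gamma$ of a slice $T$, fixing $x$. Its derivative at $x$ is the action of $g$ on the normal space to the orbit. For a symplectic groupoid this is the coadjoint action of $\G_x$ (see e.g.\ \cite[Section 2.1]{PMCT}).

If $|\det\mathrm{Ad}_g|\neq1$ then, replacing $g$ by $g^{-1}$ if needed, $d_x\gamma$ has an eigenvalue of modulus less than $1$. The stable manifold theorem gives $y\ne x$ in $T$ with $\gamma^n(y)\to x$. The orbit of $y$ is closed, so it contains $x$. This contradicts the definition of a slice. The second claim follows from Theorem \ref{thm-haus} and Corollary \ref{cor-closed}.
\end{proof}

\section{Smooth test functions}

We say that $\G$ has \textbf{property (S)} if some averaging induces the isomorphism (\ref{eq-iso}). By Corollary \ref{cor-cont}, this forces $B$ to be Hausdorff and the isotropy groups to be unimodular. \emph{We assume both conditions throughout this section.}

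They are not sufficient. Remove the non-trivial arrow at the origin from the action groupoid of $\{\pm1\}$ on $\R$. Then $f\mapsto f'(0)$ vanishes on $\im(s_!-t_!)$, but not on the kernel of $\Av$.

\subsection{Slices and bisections}
Suppose that $\G$ has (S) and that $c$ is a cut-off function. Then $\Av(c)$ is smooth and positive, because near any point of $B$ it agrees with $\Av(f)$ for some $f\in C_c^\infty(M)$. Dividing by it, we see that the averaging normalized by $m_b(c)=1$ also induces (\ref{eq-iso}).

\begin{lemma}\label{lem-local}
If $\G$ has (S), so has $\G_T$ for every slice $T$. Conversely, if every point has a slice $T$ such that $\G_T$ has (S), then $\G$ has (S).
\end{lemma}

\begin{proof}
By Subsection \ref{sub-tm}, Morita equivalences match orbital measures, and so they preserve (S). We may therefore replace $\G_T$ by the restriction of $\G$ to $\pi^{-1}(U)$, where $U=\pi(T)$.

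Suppose that averaging preserves smoothness over $U$, and let $Z\subset U$ be compact. Choose $v\ge0$ in $C_c^\infty(\pi^{-1}(U))$ with $Z\subset\pi\{v>0\}$. Composing $\Av(v)$ with a suitable function of one variable gives a non-negative $h\in C_c^\infty(U)$ equal to $1$ on $Z$. Both $\Av$ and $s_!-t_!$ commute with multiplication by $h$. Hence (S) passes from $\G$ to its restriction over $U$.

For the converse, the same construction gives a smooth partition of unity on $B$ subordinate to the sets $U$. Normalize the orbital measures by a cut-off function $c$. Over $U$, the resulting averaging is $\Av_U/\Av_U(c)$, where $\Av_U$ is the given one, so it preserves smoothness. The partition of unity shows that it is injective on $C_c^\infty(M//\G)$. It is onto because $\Av(hc)=h$.
\end{proof}

Let $\sigma$ be a local bisection, defined on an open set $U\subset M$ and covering $\gamma=t\circ\sigma$. Conjugation by $\sigma$ acts on $A$, and hence on sections of $\cD_A$ over $U$; we denote this action by $\sigma_*$.

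Left translation $L_\sigma(g)=\sigma(t(g))\,g$ satisfies $s\circ L_\sigma=s$ and $t\circ L_\sigma=\gamma\circ t$. It acts as the identity on $\Ker dt=s^*A$, and by conjugation on $\Ker ds=t^*A$. So, for $w\in C_c^\infty(t^{-1}(U),t^*\cD_A\otimes s^*\cD_A)$,
\begin{equation}\label{eq-L}
s_!(L_{\sigma*}w)=s_!w,\qquad t_!(L_{\sigma*}w)=\sigma_*(t_!w).
\end{equation}

\begin{lemma}\label{lem-bis}
\begin{enumerate}
\item[1.] The operator $\sigma_*$ depends only on $\gamma$. We will denote it by $\gamma_*$.
\item[2.] Let $W$ be a manifold with a density $dk$. Let $\sigma_k$ be bisections over $U$ depending smoothly on $k\in W$, and let $u_k$ be sections of $\cD_A$ that are smooth and compactly supported in $(k,y)\in W\times U$. Then
\[ \int_W(u_k-\sigma_{k*}u_k)\,dk\in\im(s_!-t_!).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1 we may assume $\gamma=\mathrm{id}$, so that $\sigma(y)\in\G_y$. Conjugation acts on the kernel of the anchor at $y$ by $\mathrm{Ad}_{\sigma(y)}$, and on its image by the identity. As $\G_y$ is unimodular, it acts trivially on $\cD_{A,y}$.

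For part 2, choose $\kappa\in C_c^\infty(\G,s^*\cD_A)$ with integral $1$ on the $t$-fibres over the supports of all the $u_k$. Put $w_k=t^*u_k\otimes\kappa$, so that $t_!w_k=u_k$. By (\ref{eq-L}),
\[ (s_!-t_!)(L_{\sigma_k*}w_k-w_k)=u_k-\sigma_{k*}u_k.\]
The section $L_{\sigma_k*}w_k-w_k$ is smooth and compactly supported on $W\times\G$, so we can integrate over $k$.
\end{proof}

\subsection{Effectively proper groupoids}

\begin{definition}\label{def-ep}
A Lie groupoid is \textbf{effectively proper} if $B$ is Hausdorff and every point has a slice $T$ with a smooth action of a compact Lie group $K$ such that:
\begin{enumerate}
\item[1.] the orbits of $K$ are the orbits of $\G_T$;
\item[2.] near each point of $K\times T$ there is a smooth map $a$ with values in $\G_T$ satisfying $s(a(k,y))=y$ and $t(a(k,y))=ky$.
\end{enumerate}
\end{definition}

The lifts $a$ need not respect multiplication. Proper groupoids are effectively proper, since the linearization theorem \cite{Zung,CS} provides slices with $\G_T\cong\G_x\ltimes T$.

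\begin{theorem}\label{thm-suff}
An effectively proper groupoid with unimodular isotropy groups has property (S).
\end{theorem}

\begin{proof}
By Lemma \ref{lem-local} we may assume that $M=T$ is as in the definition. The maps $a(k,\cdot)$ are local bisections covering the action of $k$. By part 1 of Lemma \ref{lem-bis}, they fit together into a smooth action of $K$ on $\cD_A$, which preserves positivity. We can therefore choose $\rho$ to be $K$-invariant.

For $f\in C_c^\infty(T)$, let $\bar f$ be its average over $K$. Take a partition of unity $\{\eta_j\}$ on $K\times T$, subordinate to products of open sets on which lifts exist. Apply part 2 of Lemma \ref{lem-bis} to $u_k=\eta_j(k,\cdot)f\rho$ and sum over the finitely many relevant $j$. The result is
\[ (f-\bar f)\rho\in\im(s_!-t_!).\]
Since $B=T/K$, we have $\bar f\in C_c^\infty(B)$, and $c=1$ is a cut-off function. With this normalization, $\Av(f)=\Av(\bar f)=\bar f$. Hence $\Av$ maps onto $C_c^\infty(B)$, with kernel $\im(s_!-t_!)$.
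\end{proof}

\subsection{The regular case}
Recall that $\G$ is regular if all its orbits have the same dimension.

\begin{theorem}\label{thm-nec}
A regular Lie groupoid with property (S) is effectively proper, and the groups $K$ can be taken to be finite.
\end{theorem}

We use three classical results. A homeomorphism of a connected manifold all of whose points are periodic has finite order (Montgomery \cite{Mon}). A finite group of germs of diffeomorphisms is linearizable (Bochner). A finitely generated torsion subgroup of $GL_n(\R)$ is finite (Schur). Step 1 below follows the reasoning used by Epstein \cite{Eps} for foliations with compact leaves.

\begin{proof}
Fix $x\in M$. Take a relatively compact open neighbourhood $T'$ of $x$ in a slice at $x$, and put
\[ T=T'\setminus\pi^{-1}(\pi(\partial T')).\]
As $B$ is Hausdorff, $T$ is again a slice at $x$. For compact $Z\subset\pi(T)$ we have $\pi^{-1}(Z)\cap T=\pi^{-1}(Z)\cap\overline{T'}$, so $\pi:T\to\pi(T)$ is proper, and hence closed.

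Let $\cH=\G_T$. Its orbits are compact and, by regularity, discrete; so they are finite. Since the fibre of the closed map $\pi|_T$ through $x$ is $\{x\}$, the point $x$ has arbitrarily small $\cH$-saturated open neighbourhoods.

The anchor of $\cH$ vanishes. Thus near each arrow we have $t=\gamma\circ s$, where $\gamma$ is a local diffeomorphism covered by a bisection. The germs at $x$ obtained from the arrows in $\cH_x=s^{-1}(x)=t^{-1}(x)$ form a group $\Gamma$. It is countable, because the germ depends on the arrow in a locally constant way.

\emph{Step 1: finitely generated subgroups of $\Gamma$ are finite.}
Represent an element of $\Gamma$ by $\gamma:W\to W'$, and let $V\subset W\cap W'$ be a saturated open neighbourhood of $x$. Then $\gamma$ restricts to a diffeomorphism of the component of $V$ containing $x$, all of whose points are periodic. By Montgomery's theorem it has finite order. By Bochner's theorem, the derivative at $x$ then embeds $\Gamma$ in a general linear group, and Schur's theorem applies.

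\emph{Step 2: near $x$, every element of $\im(s_!-t_!)$ is a finite sum of terms $u-\gamma_*u$ with $\gamma\in\Gamma$.}
By a partition of unity, it suffices to consider $(s_!-t_!)w$ with $w$ supported in a small open set on which $t=\gamma\circ s$, where $\gamma$ is covered by a bisection $\sigma$. If $\supp w$ misses $\cH_x$, then $s_!w$ and $t_!w$ vanish near $x$. Otherwise the germ of $\gamma$ at $x$ lies in $\Gamma$.

The section $w'=L_{\sigma^{-1}*}w$ is supported where $s=t$. Each isotropy group $\cH_y$ is open in $s^{-1}(y)$, and $\lambda^y$ restricts to a Haar measure on it. By unimodularity, $s_!w'=t_!w'$. Now (\ref{eq-L}) gives $t_!w=\gamma_*s_!w$, as required.

\emph{Step 3: one finite subgroup accounts for all the orbits near $x$.}
By Lemma \ref{lem-local}, $\cH$ has (S). We normalize the averaging by the cut-off function $c=1$. For every $f\in C_c^\infty(T)$, the function $f-\Av(f)$ is then smooth and compactly supported with zero average, so
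\[ (f-\Av(f))\rho\in\im(s_!-t_!).\]

Realize each finite subgroup $K\subset\Gamma$ by an action on a neighbourhood of $x$, with every element covered by a bisection, and fix a countable basis of $K$-invariant open neighbourhoods $V$ of $x$ inside it. Put $P_K=\sum_{\gamma\in K}\gamma_*$. By Steps 1 and 2, for each $f$ there is a pair $(K,V)$ such that
\begin{equation}\label{eq-baire}
P_K(f\rho)=\Av(f)\,P_K(\rho)\quad\text{on }V.
\end{equation}

Let $D$ be a compact neighbourhood of $x$ in $T$, and let $C_D^\infty$ be the Fr\'echet space of smooth functions supported in $D$. For fixed $(K,V)$, the solutions of (\ref{eq-baire}) form a closed linear subspace of $C_D^\infty$. These countably many subspaces cover $C_D^\infty$. By Baire's theorem, one of them is the whole space. Fix such a pair, and shrink $V$ so that it lies in the interior of $D$.

Suppose that $y,z\in V$ are in the same orbit of $\cH$ and that $z\notin Ky$. Choose $f\ge0$ in $C_D^\infty$, positive at $z$ and zero on $Ky$. At $y$, the left side of (\ref{eq-baire}) vanishes, while the right side is positive by (\ref{eq-pos}). This is impossible. Hence the orbits of $\G_V$ are those of $K$, and the slice $V$ satisfies Definition \ref{def-ep}.
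\end{proof}

\subsection{The non-regular case}
For $\alpha\in\R$, let $\G_\alpha$ be the groupoid of the following action of $\R^2$ on $\mathbb C^2$:
\[ (a_1,a_2)\cdot z=\big(e^{ia_1}z_1,\ e^{i(\alpha a_1+\epsilon(z)a_2)}z_2\big),\qquad\epsilon(z)=e^{-1/|z|^2},\quad\epsilon(0)=0.\]
For every $\alpha$, the orbits are those of the standard action of the torus $\mathbb T^2$. The isotropy groups are abelian, and their isomorphism types do not depend on $\alpha$. Call $\alpha$ \emph{Diophantine} if there are $C,N>0$ with $|k_1+\alpha k_2|\ge C|k|^{-N}$ for all non-zero $k\in\mathbb Z^2$.

\begin{proposition}\label{prop-dioph}
The groupoid $\G_\alpha$ has property (S) if and only if $\alpha$ is Diophantine. For such $\alpha$ it is not effectively proper.
\end{proposition}

\begin{proof}
Let $\theta=(\theta_1,\theta_2)$ be the angular coordinates, and put $X=\partial_{\theta_1}+\alpha\partial_{\theta_2}$ and $Y=\epsilon\,\partial_{\theta_2}$. With $c=1$, the averaging is the average over $\mathbb T^2$, which maps onto $C_c^\infty(B)$. For groupoids with connected $s$-fibres, $\im(s_!-t_!)$ is the space of exact compactly supported algebroid forms of top degree \cite[Propositions 8.1 and 8.4]{CM}. Here this means
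\[ \im(s_!-t_!)=\{Xg_1+Yg_2:\ g_1,g_2\in C_c^\infty(\mathbb C^2)\}.\]
We may work with complex-valued functions.

Let $\alpha$ be Diophantine and $\Av(f)=0$. Decompose $f=\sum_{k\neq0}f_k$ according to the characters of $\mathbb T^2$. Every $C^m$-norm of $f_k$ decays faster than any power of $|k|$. So $g=\sum_{k\neq0}f_k/(i(k_1+\alpha k_2))$ is smooth and compactly supported, and $Xg=f$. Thus (S) holds.

If $\alpha$ is not Diophantine, there are $k^n\in\mathbb Z^2$, with $|k^n|\ge2$ strictly increasing, such that
\[ |k^n_1+\alpha k^n_2|\le\delta_n:=|k^n|^{-n}.\]
Put $r_n=(\log(1/\delta_n))^{-1/2}$, so that $\epsilon=\delta_n$ on the sphere of radius $r_n$. Choose a $\mathbb T^2$-invariant $\psi\in C_c^\infty(\{z_1z_2\ne0\})$ equal to $1$ at some unit vector $z^0$, and set
\[ f(z)=\sum_n\delta_n^{1/2}\,\psi(z/r_n)\,e^{i\,k^n\cdot\theta}.\]
The $C^m$-norm of the $n$-th term is $O(\delta_n^{1/2}(|k^n|/r_n)^m)$, which is summable. So $f\in C_c^\infty(\mathbb C^2)$ and $\Av(f)=0$. On the orbit of $r_nz^0$, the Fourier coefficient of index $k^n$ of $f$ is $\delta_n^{1/2}$. That of $Xg_1+Yg_2$ is $O(\delta_n|k^n|)=o(\delta_n^{1/2})$. Hence $f\notin\im(s_!-t_!)$, and (S) fails.

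Finally, let $\alpha$ be irrational, and suppose that $K$ is as in Definition \ref{def-ep} for a slice at the origin. It fixes the origin and, by condition 2, its derivatives there lie in the line $\{(e^{ia},e^{i\alpha a})\}\subset\mathbb T^2$. This line is torsion-free, so it contains no non-trivial compact subgroup of $\mathbb T^2$. By Bochner's linearization theorem for compact groups, $K$ acts trivially near the origin, which contradicts condition 1.
\end{proof}

\end{document}
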